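\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\trunk}{\mathrm{trunk}}
\newcommand{\Din}{\mathcal{D}^{\mathrm{in}}}
\newcommand{\Dout}{\mathcal{D}^{\mathrm{out}}}

\begin{document}

\title{Knot width, connected sums, and necklaces of braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we construct a knot $K$ such that $w(K\# K')=w(K)$ for all knots $K'$ of bridge number at most $n$, where $w$ denotes Gabai's width. So the lower bound of Scharlemann and Schultens for the width of a connected sum is attained with any prescribed summand. This was known only for $2$-bridge summands. The same construction gives satellite knots of wrapping number two whose trunk is less than twice the trunk of the companion.
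\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Thin position was introduced by Gabai \cite{Ga} in his proof of Property R. The associated invariant, the width $w(K)$, refines the bridge number $b(K)$. Schubert \cite{Schu} proved that $b(K\#K')=b(K)+b(K')-1$, but width behaves less simply under connected sum. Placing one knot above the other gives $w(K\#K')\le w(K)+w(K')-2$, and equality holds for small knots \cite{RS}. In the other direction, Scharlemann and Schultens \cite[Corollary 6.4]{SS} proved that
\begin{equation}\label{ESS}
w(K\#K')\ge\max\{w(K),w(K')\}.
\end{equation}
The extreme case of \eqref{ESS} is a summand that costs nothing.

\begin{question}\label{Qmain}
Given a knot $K'$, is there a knot $K$ with $w(K\#K')=w(K)$?
\end{question}

The question goes back to Scharlemann and Thompson \cite{ST}, who proposed candidates for $K$ for each value of $b(K')$. Blair and Tomova \cite{BT2} proved that some of the candidates for $b(K')=2$ do work, which disproved the additivity of width. They also proved \cite{BT1} that none of the proposed candidates works when $b(K')>2$. To our knowledge, the question has remained open for every $K'$ with $b(K')>2$. We answer it for all knots.

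\begin{theorem}\label{Tmain}
For every $n\ge 2$, there is a knot $K$ such that $w(K\#K')=w(K)$ for every knot $K'$ with $b(K')\le n$.
\end{theorem}

By \eqref{ESS}, no single $K$ works for all $K'$. The proof determines $w(K)$ exactly. It also shows that thin position can be arbitrarily far from minimizing the number of maxima, where the examples of \cite{BT2} have a discrepancy of one.

\begin{corollary}\label{Cmax}
Every thin position of the knot $K$ in Theorem~\ref{Tmain} has at least $b(K)+n-1$ maxima.
\end{corollary}

Our knots also settle a question about Ozawa's trunk \cite{Oz}. Let $K$ be a satellite of $J$ with wrapping number $m$. Kavi, Wu and Z.~Li \cite{KWL} proved that $\trunk(K)>\frac12 m\cdot\trunk(J)$ and proposed that $\trunk(K)\ge m\cdot\trunk(J)$. They proved the latter with the winding number in place of $m$, and Pan \cite{Pa} proved a version with the Thurston norm. The proposed inequality is false.

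\begin{theorem}\label{Ttrunk}
For every even $M\ge 2000$, there are a knot $J$ with $\trunk(J)=M$ and a satellite $K$ of $J$ with wrapping number $2$ such that $\trunk(K)\le 2M-2$.
\end{theorem}

One step of our argument resembles Tao Li's proof \cite{Li} that the tunnel number of a satellite is at least that of its pattern. That proof includes Schirmer's analogue \cite{Schi} of \eqref{ESS}, whose sharpness was studied by Li and Qiu \cite{LQ}. Li cuts a sequence of level surfaces along a torus, records only the pieces and their boundary data, and exchanges the pieces in a knot exterior for similar pieces in a solid torus. We make a similar exchange in the opposite direction in Lemma~\ref{Lreplace}; for height functions, such exchanges already appear in \cite{SS,ST}. The main work is to find a thin position to which the exchange applies. Li controls his pieces by an order on annuli, which restricts the annuli that each disk may cross. The depth of a box plays a loosely similar role for us, see Lemma~\ref{Lblock}.

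Like the candidates of \cite{ST}, our knots consist of braids strung along an unknot. What makes them thin is the vertical order of the braids, together with very uneven numbers of strands. Section~\ref{Sspan} adapts sweepout arguments from \cite{RuS,BS,Jo,JT}, which are also the main tool in \cite{BT2}.

\section{Necklaces}\label{Sneck}

\begin{notation}
A \emph{height function} for a knot $K$ is a Morse function $h$ on $S^3$ with two critical points, both off $K$, such that $h|_K$ is Morse with distinct critical values. Write $S_t=h^{-1}(t)$ and $\omega(t)=|K\cap S_t|$. The width $w(h)$ is the sum of $\omega$ over one regular value between each pair of consecutive critical values of $h|_K$, and the trunk of $h$ is the maximum of $\omega$. Minimizing over $h$ gives $w(K)$ and $\trunk(K)$. Note that
\begin{equation}\label{Emean}
w(h)=\sum_{p}\tfrac12\bigl(\omega(h(p)-0)+\omega(h(p)+0)\bigr),
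\end{equation}
where $p$ runs over the critical points of $h|_K$.

The points of $K$ on a surface are its \emph{punctures}. A \emph{c-disk} is an embedded disk transverse to $K$ with at most one puncture. A simple closed curve in a surface is \emph{essential} if it bounds no c-disk in that surface.
\end{notation}

\noindent\textbf{The standard position}:

Fix integers $n\ge2$ and $s>4n+1$. Take $2n$ vertices $x_1,\dots,x_n,y_1,\dots,y_n$, called \textbf{boxes}, and say that $x_i$ and $y_i$ have \textbf{depth} $i$. For $1\le j<n$, join $x_j$ to $y_{j+1}$ by an edge $f_j$ and $y_j$ to $x_{j+1}$ by an edge $g_j$. Join $x_n$ to $y_n$ by an edge $g_n$. These edges, called \textbf{bundles}, form a path
\[
x_1,\ y_2,\ x_3,\ y_4,\ \dots,\ x_4,\ y_3,\ x_2,\ y_1 .
\]
One more edge, the \textbf{long strand}, joins $x_1$ to $y_1$. Draw this cycle in a vertical plane, with the path running from left to right, all edges monotone, and the boxes at heights
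\begin{equation}\label{Eorder}
x_1<x_2<\dots<x_n<y_n<\dots<y_2<y_1 .
\end{equation}
The long strand passes to the left of and above the other boxes.

Replace each bundle $e$ by $|e|$ parallel strands, where
\[
|f_j|=2js+1,\qquad |g_j|=2ns+1 .
\]
Let $d_v$ be the number of strands at the box $v$, counting the long strand. It is even. Choose an even number $N_v\ge 10n^2s$ and replace $v$ by the $N_v$-strand braid of a highly twisted plat \cite{JM}, in which each twist region has $3$ or $6$ half twists.

For $v=x_i$, join the bottom endpoints of the braid in adjacent pairs. Attach the leftmost $d_v$ top endpoints to the strands at $v$, and join the others in adjacent pairs by $c_v=(N_v-d_v)/2$ arcs, called \textbf{caps}. For $v=y_i$, do the same upside down. Different boxes, together with their arcs, occupy disjoint intervals of heights.

The diagram is connected. If the link has more than one component, then some twist region involves two components, and switching between $3$ and $6$ there merges them. So we may choose the twists to get a knot $K$. We call $K$ a \textbf{necklace}, and this embedding its \textbf{standard position}.

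A level through the braid $v$ meets $K$ in $N_v+r_v$ points, where $r_v$ counts the strands that pass beside $v$. We have $r_{x_1}=r_{y_1}=0$ and, for $k\ge2$,
\[
r_{x_k}=1+\sum_{j<k}|f_j|+\sum_{j<k-1}|g_j|,\qquad
r_{y_k}=1+\sum_{j<k}|g_j|+\sum_{j<k-1}|f_j| .
\]
In particular $r_v\le 4n^2s$. The width $w_0$ of the standard position does not depend on the numbers of rows in the plats, and
\begin{equation}\label{Ew0}
w_0\le\tfrac12\sum_v(N_v+r_v)^2 .
\end{equation}

\begin{lemma}\label{Lreplace}
If $b(K')\le n$, then $K\#K'$ has a position whose minima and maxima are at the same heights as those of the standard position of $K$. In particular $w(K\#K')\le w_0$.
\end{lemma}
\begin{proof}
The knot $K$ lies in an unknotted solid torus $V$, a neighborhood of the cycle above, and a meridian disk of $V$ at the long strand meets $K$ once. A level sphere $S$ between $x_n$ and $y_n$ is an $n$-bridge sphere for the core of $V$, and it meets $V$ in $2n$ disks.

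Put $K'$ in $n$-bridge position, perturbing if necessary. The arcs of a trivial tangle can be permuted and reversed by orientation-preserving homeomorphisms of the ball. So we can identify the bridges of $K'$ with those of the core, respecting their cyclic order. Hence the core becomes $K'$ when we insert a suitable pure braid on the $2n$ disks of $V\cap S$.

This exchanges the exterior of $V$ for the exterior of $K'$ and preserves all heights in $V$. The image of $K$ is a satellite of $K'$ with pattern $K$ that meets a meridian disk once. So it is $K\#K'$.
\end{proof}

\noindent\textbf{Pages}:

For each bundle, take a sphere that meets $K$ once in each strand of that bundle and once in the long strand. These spheres may be chosen disjoint, and they cut $S^3$ into \textbf{pages} $Y_v$, one for each box. Let $X_v\subset Y_v$ be a ball containing the braid $v$ and the $N_v/2$ arcs that close it on the side away from the caps. Let $\Sigma_v=\partial X_v$ and $Z_v=\overline{Y_v\setminus X_v}$.

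Let $\Din_v$ and $\Dout_v$ be the sets of essential curves in $\Sigma_v$ that bound c-disks in $X_v$ and in $Z_v$ respectively. Let $\delta_v$ be the distance between these sets in the curve graph of the punctured sphere $\Sigma_v$.

\begin{lemma}\label{Ldist}
The distance $\delta_v$ tends to infinity with the number of rows in the braid $v$.
\end{lemma}
\begin{proof}
Fill the boundary spheres of $Y_v$ with balls containing crossingless arcs that join adjacent punctures. If $Y_v$ has two boundary spheres, let the long strand connect the two neighboring strands of the two bundles. The result is the plat closure of the braid, with bridge sphere $\Sigma_v$. Johnson and Moriah \cite[Theorem 1.1]{JM} proved that, for a highly twisted $2m$-plat of height $\rho$ with $m\ge3$, the curves bounding unpunctured disks on the two sides of the bridge sphere are at distance $\lceil\rho/(2(m-2))\rceil$.

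It remains to see that a once-punctured disk $\Delta$ in one of the two trivial tangles misses some compressing disk. Take a bridge disk for an arc that misses $\Delta$. Surgery along innermost and outermost unpunctured subdisks of $\Delta$ makes it disjoint from $\Delta$, and the frontier of its neighborhood is a compressing disk. So $\delta_v\ge\lceil\rho/(N_v-4)\rceil-2$.
\end{proof}

\section{Spanning levels}\label{Sspan}

In this section we show that a height function of bounded trunk must, at some height, have a level sphere that runs parallel to $\Sigma_v$. Fix a collar $\Sigma_v\times[0,1]$ in the interior of $Y_v$ in which $K$ is vertical, with $\Sigma_v\times\{0\}$ innermost. The spheres $\Sigma(u)=\Sigma_v\times\{u\}$ are the \textbf{layers} of $v$. We identify curves in different layers by projection.

\begin{lemma}\label{Lswap}
Let $G$ be a union of disjoint spheres transverse to $K$. Let $\Delta$ be a c-disk transverse to $G$, whose boundary is disjoint from $G$ or essential in $G$. If some curve of $\Delta\cap G$ is essential in $G$, then one such curve bounds a c-disk with interior disjoint from $G$. Otherwise $\partial\Delta$ bounds a c-disk disjoint from $G$.
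\end{lemma}
\begin{proof}
In the first case, pass to the subdisk bounded by an essential curve that is innermost in $\Delta$. Now the interior of $\Delta$ meets $G$ in inessential curves only. Take one that is innermost in $G$. It bounds c-disks in both $G$ and $\Delta$. These have the same number of punctures, since both compute its linking number with $K$ modulo $2$. Replace the second disk by a push-off of the first, and repeat.
\end{proof}

\begin{lemma}\label{Lcross}
Let $F$ be a surface with at most $p$ punctures which is either a c-disk properly embedded in $W=Y_v$, or a union of two disjoint spheres in $W=S^3$. Suppose that
\begin{enumerate}
\item every essential curve in $\Sigma_v$ that bounds a c-disk in $W$ outside $X_v$ belongs to $\Dout_v$,
\item $F$ is in general position with respect to the layers, and every layer transverse to $F$ meets $F$ in a curve that is essential in the layer,
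\item $F\cap\Sigma(0)$ misses a curve of $\Din_v$ and $F\cap\Sigma(1)$ misses a curve of $\Dout_v$.
\end{enumerate}
Then $\delta_v\le 2p+5$.
\end{lemma}
\begin{proof}
Choose $0=u_0<\dots<u_k=1$ so that between consecutive layers $\Sigma(u_i)$ there is at most one tangency with $F$ or one puncture of $F$. Let $\Gamma_i\neq\emptyset$ be the set of curves of $F\cap\Sigma(u_i)$ that are essential in the layer. The curves of $\Gamma_i\cup\Gamma_{i+1}$ are pairwise disjoint up to isotopy.

We may assume $\delta_v>3$. Let $a$ be the last index with $d(\Gamma_a,\Din_v)\le1$, and let $b$ be the first index after $a$ with $d(\Gamma_b,\Dout_v)\le1$. Then $b>a+1$. For $a<i<b$, no curve of $\Gamma_i$ bounds a c-disk in $W$, since otherwise Lemma~\ref{Lswap} and (1) would give a curve of $\Din_v\cup\Dout_v$ disjoint from it. This is absurd if $F$ is a c-disk. So $F$ consists of two spheres.

Surger $F$ along the c-disks bounded by its inessential curves of intersection with the layers $\Sigma(u_i)$, $a<i<b$. We get a union $F'$ of spheres that meets these layers exactly in the $\Gamma_i$. Such a surgery does not increase $\sum(p_j-2)$, where $p_j$ runs over the positive numbers of punctures of the components. The curves of the $\Gamma_i$ are essential in $F'$, so they fall into at most $p$ parallel families in $F'$. Call the first and last curves of each family \emph{extreme}.

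Two consecutive curves of a family cobound an unpunctured annulus whose interior misses these layers. If the annulus lies between $\Sigma(u_{a+1})$ and $\Sigma(u_{b-1})$, the two curves are isotopic in $\Sigma_v\setminus K$. Otherwise both are in $\Gamma_{a+1}$ or both are in $\Gamma_{b-1}$. Hence every curve of these $\Gamma_i$ is isotopic to a curve of $\Gamma_{a+1}\cup\Gamma_{b-1}$ or to one of at most $2p$ extreme curves. Choosing one curve from each $\Gamma_i$, we get $d(\Gamma_{a+1},\Gamma_{b-1})\le 2p+1$. Thus $\delta_v\le2p+5$.
\end{proof}

\begin{lemma}\label{Lout}
If $\delta_v>7$ for all $v$, then condition (1) of Lemma~\ref{Lcross} holds for $W=S^3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lswap}, applied to the spheres between the pages, it suffices to show that no essential curve in $\partial Y_v$ bounds a c-disk $\Delta$ in $Y_v$. Suppose one does. Condition (1) holds for $W=Y_v$ by definition. A disk disjoint from $K$ can be shrunk to a small neighborhood of a point, so after an isotopy $\Delta$ satisfies (3). By Lemma~\ref{Lcross}, some layer meets $\Delta$ in no essential curve. By Lemma~\ref{Lswap}, we may assume $\Delta\subset Z_v$.

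The disk $\Delta$ separates $Y_v$. The side not containing $\Sigma_v$ contains at least two punctures of the boundary sphere that meets $\Delta$. Follow $K$ from each of them. Either we reach $\Sigma_v$, or we follow the long strand to the other boundary sphere, which is joined to $\Sigma_v$ by at least three strands. In all cases $\Delta$ has at least two punctures, a contradiction.
\end{proof}

\begin{definition}
A layer is \textbf{essentially below} $t$ if it contains finitely many disjoint c-disks, called \textbf{holes}, whose interiors contain all its punctures, such that $h<t$ on the complement of these interiors. This complement is the \textbf{holed layer}. We define \textbf{essentially above} $t$ similarly.
\end{definition}

\begin{lemma}\label{Lspan}
Let $m\ge 1$ and suppose $\delta_v>4m+5$ for all $v$. Let $h$ be a height function for $K$ of trunk at most $m$. After composing $h$ with an isotopy that fixes $K$, each box $v$ has a height $t_v$ and two distinct layers $\Sigma_v^-$ and $\Sigma_v^+$, such that $\Sigma_v^-$ is essentially below $t_v$ and $\Sigma_v^+$ is essentially above $t_v$. The $t_v$ may be chosen distinct and generic.
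\end{lemma}
\begin{proof}
For each $v$, choose compressing disks inside $\Sigma(0)$ and outside $\Sigma(1)$. After an isotopy supported away from $K$, each of these disks lies in a level sphere transverse to the layer along its boundary, and the collars miss the critical points of $h$. So $\Sigma(0)$ has level curves in $\Din_v$ and $\Sigma(1)$ has level curves in $\Dout_v$. This persists under small perturbations.

Perturb so that $u\mapsto h|_{\Sigma(u)}$ is a generic path of functions on a sphere with marked points \cite{Ce}. Then each $h|_{\Sigma(u)}$ has finitely many critical points, nondegenerate or of birth--death type. Each of its levels contains at most two critical points and punctures, counted together.

For a generic $t$, exactly one of the following holds: $\Sigma(u)$ is essentially above $t$, it is essentially below $t$, or $\Sigma(u)\cap S_t$ contains an essential curve. Indeed, if all the curves are inessential, the c-disks they bound are nested or disjoint and have connected complement. Let $\alpha(u)$ be the supremum of the $t$ of the first kind and $\beta(u)$ the infimum of those of the second kind. Then $\alpha(u)\le\beta(u)$.

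Suppose $\alpha(u)=\beta(u)=t$. For small $\eta$, the level curves at heights $t\pm\eta$ are inessential. The complement of the c-disks they bound is a component $P$ of $\Sigma(u)\cap h^{-1}[t-\eta,t+\eta]$. As $P$ contains at most two saddles and punctures, it has at most four boundary curves and punctures in total. This gives $N_v\le4$, which is false. So $\alpha(u)<\beta(u)$. Each of the three alternatives above is stable under small changes of $u$, so $\alpha$ and $\beta$ are continuous.

If $\beta(u)<\alpha(u')$ for some $u$ and $u'$, take $t_v$ between them. Otherwise there is a $t^*$ with $\max\alpha\le t^*\le\min\beta$. Choose a generic $\eta>0$ with $2\eta<\min(\beta-\alpha)$. For each $u$, one of $t^*\pm\eta$ lies in $(\alpha(u),\beta(u))$. So $F=S_{t^*-\eta}\cup S_{t^*+\eta}$, slightly perturbed if necessary, satisfies Lemma~\ref{Lcross} with $p=2m$. This contradicts $\delta_v>4m+5$.
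\end{proof}

\section{Pieces and chains}\label{Spieces}

In this section and the next, $h$, $t_v$ and $\Sigma_v^\pm$ are as in Lemma~\ref{Lspan}. Fix the holes of every $\Sigma_v^\pm$, and put
\[
\varepsilon_v=\omega(t_v)-N_v .
\]

Consider the level $t=t_v$. The \textbf{lower layers} at $t$ are the $\Sigma_u^-$ with $t_u\le t$, and the \textbf{upper layers} are the $\Sigma_u^+$ with $t_u\ge t$. Together these are the \textbf{active} layers. The box $v$ has two active layers, an inner and an outer one, and every other box has one. The sphere $S_t$ meets the active layers only inside their holes.

The active layers cut $K$ into \textbf{arcs}. An arc with endpoints on different layers is a strand of a bundle, the long strand, or one of the $N_v$ \textbf{middle arcs} between the two layers of $v$.

The active layers also cut $S_t$ into \textbf{pieces}. Each boundary curve of a piece bounds a disk in a hole. Surgering $S_t$ along these disks, innermost first, turns the pieces $F$ into disjoint spheres $Q_F$ that miss the active layers. Call the components of the complement of $S_t\cup(\text{active holes})$ \textbf{rooms}. Each room lies on one side of $S_t$, and the interior of each active holed layer lies in one room.

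\begin{lemma}\label{Lroom}
The number of spheres $Q_F$ that separate two given active layers is odd exactly when one layer is lower and the other is upper. If this number is $0$, the two layers lie in the same room. If it is $1$, the two sides of the corresponding piece lie in the rooms of the two layers.
\end{lemma}
\begin{proof}
Let $\widehat F$ be the mod $2$ cycle formed by $F$ and the disks bounded by its boundary curves. The $\widehat F$ add up to $S_t$, which gives the first statement. By Mayer--Vietoris, they form a basis for the second homology of $S_t\cup(\text{active holes})$ with $\mathbb{Z}/2$ coefficients. By Alexander duality, two points lie in the same room if no $\widehat F$ separates them. This gives the second statement.

Suppose only $Q_F$ separates the two layers. For $F'\ne F$, the sphere $Q_F$ must lie on the same side of $Q_{F'}$ as both layers. So only $\widehat F$ can separate a point next to $F$ from either layer, and the third statement follows.
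\end{proof}

Let $m_*$ be the number of spheres $Q_F$ that separate the two layers of $v$. It is odd. For a bundle $e$, let $m_e$ be the number that separate the layers at the two ends of $e$.

\vspace{6pt}
\noindent\textbf{Chains}:

Call the punctures of $Q_F$ the \textbf{ends} of $F$. A \emph{real} end is a puncture of $F$ itself. A \emph{virtual} end comes from a boundary curve $z$ of $F$ that encircles the puncture of a hole. The piece on the other side of $z$ then has a virtual end on the next arc of $K$, which we call its \emph{mate}.

For each piece $F$ and each arc $\gamma$, group the ends of $F$ on $\gamma$ in pairs, leaving one \textbf{free} end if their number is odd. So $F$ has a free end on $\gamma$ exactly when $Q_F$ separates the layers at the endpoints of $\gamma$.

Start at a free end. Pass from a virtual end to its mate, then to the end paired with that mate, and so on. This \textbf{chain} stops at a real end, or else at another free end, in which case we call it a \textbf{tube}. Different chains have no end in common.

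A chain determines a path $\sigma$ in $S_t$ that crosses just the curves $z$ along the chain. It also determines a walk in $K$ through the corresponding arcs. By construction:
\begin{equation}\label{Etrack}
\text{$\sigma$ and the walk cross each active hole the same number of times.}
\end{equation}

\begin{lemma}\label{Lcount}
At the level $t_v$, we have $\varepsilon_v\ge(m_*-1)(N_v-2)+\sum_e m_e(|e|-2)$, where $e$ runs over the bundles.
\end{lemma}
\begin{proof}
Each curve $z$ separates $S_t$ and is crossed at most once by all the chains together. So the tubes are the edges of a forest whose vertices are the pieces with free ends. If there are $k$ such pieces, there are at most $k-1$ tubes. The other chains stop at distinct punctures of $S_t$. Hence
\[
\omega(t)\ge 2+\sum_F(\phi(F)-2),
\]
where $F$ runs over these $k$ pieces and $\phi(F)$ is its number of free ends.

There are $m_*$ such pieces between the two layers of $v$, each with $\phi=N_v$. Any other such piece separates the ends of at least one bundle, because the bundles connect all the boxes. It has a free end on every strand of each bundle whose ends it separates. The inequality follows.
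\end{proof}

List the boxes as $x_1,y_1,x_2,y_2,\dots,x_n,y_n$. Call a box $v$ \textbf{tame} if $\varepsilon_v\le r_v+s$.

\begin{lemma}\label{Lorder}
If all the boxes before $v$ in this list are tame, then $\varepsilon_v\ge r_v-4n$. If all boxes are tame, then, after possibly replacing $h$ by $-h$, the following hold.
\begin{enumerate}
\item The heights $t_v$ are in the order \eqref{Eorder}.
\item The inner layer of $x_k$ is $\Sigma_{x_k}^-$ and the inner layer of $y_k$ is $\Sigma_{y_k}^+$.
\item At $t_v$ we have $m_*=1$. We have $m_e=1$ if the bundle $e$ passes beside $v$ in the standard position, and $m_e=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{Lcount}, $\varepsilon_v\ge0$, and $m_*=1$ if $v$ is tame. If $x_1$ is tame, then every $m_e$ is $0$ at $t_{x_1}$, since $|e|-2\ge2s-1$. So the outer layer of $x_1$ and the layers of all other boxes are all upper or all lower. Thus $t_{x_1}$ is the lowest or the highest of the $t_v$. The same holds for $y_1$, so we may assume that $t_{x_1}$ is lowest and $t_{y_1}$ is highest.

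Suppose inductively that $x_1,\dots,x_k$ have the $k$ lowest heights and $y_1,\dots,y_k$ have the $k$ highest, in the order \eqref{Eorder}. Let $P_k$ be the subpath from $x_k$ to $y_k$. Its bundles are the $f_j$ and $g_j$ with $j\ge k$. At the height of any deeper box, $m_e\ge1$ for $e=f_j,g_j$ with $j<k$.

\vspace{4pt}
\noindent\emph{Case (1)}. $v=x_{k+1}$.

Some bundle of $P_k$ has $m_e\ge1$. The smallest bundle of $P_k$ is $f_k$, and the others are larger by at least $2s$. So Lemma~\ref{Lcount} gives $\varepsilon_v\ge r_v-1-2(2k-1)\ge r_v-4n$. Unless the $m_e$ are as in (3), this bound improves by at least $2s-1$, and then $v$ is not tame. So if $v$ is tame, (3) holds at $t_v$. The outer active layers of all boxes of $P_k$ except $x_k$ are then upper. Hence $t_v$ is the next lowest height, and the outer layer of $v$ is $\Sigma_v^+$.

\vspace{4pt}
\noindent\emph{Case (2)}. $v=y_{k+1}$.

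By Case (1), we also have $m_{g_k}\ge1$. Again $\varepsilon_v\ge r_v-4n$, and (3) holds at $t_v$ if $v$ is tame. The outer active layers of all boxes of $P_k$ except $y_k$ are then lower. Hence $t_v$ is the next highest height, and the outer layer of $v$ is $\Sigma_v^-$.
\end{proof}

\section{Punctures and critical points}\label{Sexact}

Throughout this section, all boxes are tame and (1)--(3) of Lemma~\ref{Lorder} hold. The arguments use only these three statements. They are symmetric under exchanging $h$ with $-h$ and $x_i$ with $y_i$. The depth of a layer is the depth of its box.

\begin{lemma}\label{Lblock}
Let $D$ be a hole of $\Sigma_{x_j}^-$. Let $\sigma$ be a path in $\{h\ge t_{x_j}\}$, transverse to $D$, that joins two holed layers which are upper at $t_{x_j}$ and have depth at least $j-1$. Then $\sigma$ crosses $D$ an even number of times. The symmetric statement holds for the holes of $\Sigma_{y_j}^+$.
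\end{lemma}
\begin{proof}
At $t_{x_j}$, the upper layers of depth at least $j-1$ are connected by bundles with $m_e=0$. By Lemma~\ref{Lroom}, they lie in one room. Close up $\sigma$ by a path in this room, which misses $D$. The resulting loop lies in the ball $\{h\ge t_{x_j}\}$, while $\partial D$ lies below this ball. So their linking number is zero.
\end{proof}

At the level $t_v$, call an arc \textbf{mixed} if it joins a lower layer to an upper layer. There are $N_v+r_v$ mixed arcs. Each carries an odd number of free ends, and by Lemma~\ref{Lorder}(3) the other arcs carry none.

Give the long strand \textbf{index} $0$, the strands of $f_j$ and $g_j$ index $j$, and the middle arcs index equal to the depth of $v$. The endpoints of a mixed arc of index $i$ lie on layers of depth $i$ or $i+1$.

Let $F$ be a piece with a free end on an arc $\gamma$. If $\gamma$ is not the long strand, then by Lemma~\ref{Lroom} the two sides of $F$ lie in the rooms of the two layers joined by $\gamma$. If $\gamma$ is the long strand, then $F$ also has a free end on some bundle, so its sides again lie in the rooms of a lower and an upper layer. In either case we can extend a path that ends on $F$, on either side of $S_t$, to a holed layer without crossing any active hole.

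\begin{lemma}\label{Lpeak}
For every box $v$, we have $\omega(t_v)\ge N_v+r_v$. If equality holds, every puncture of $S_{t_v}$ is the last end of a chain that starts on a mixed arc.
\end{lemma}
\begin{proof}
We show that the two free ends of a tube lie on the same arc. Since each mixed arc has an odd number of free ends, some chain starting on it then stops at a puncture, and the lemma follows.

Let a tube join free ends on $\gamma$ and $\gamma'$, where the index $i$ of $\gamma$ is at most that of $\gamma'$. The tube joins different pieces and $m_*=1$, so $\gamma$ is not a middle arc. Its endpoints therefore lie in a hole $D$ of some $\Sigma^-_{x_j}$ and a hole $D'$ of some $\Sigma^+_{y_{j'}}$, where $j,j'\le i+1$.

Extend the path $\sigma$ of the tube at both ends, on the upper side of $S_{t_v}$, to upper layers of depth at least $i$. By Lemma~\ref{Lblock}, $\sigma$ crosses $D$ an even number of times. Extending on the lower side instead, we see that it crosses $D'$ an even number of times. By \eqref{Etrack}, the walk passes each endpoint of $\gamma$ an even number of times. So it ends in $\gamma$.
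\end{proof}

\begin{lemma}\label{Ldip}
Suppose $\omega(t_v)=N_v+r_v$ for all $v$. Then $K$ has at least $c_{x_k}$ maxima between $t_{x_k}$ and the next of the heights $t_v$. Symmetrically, it has at least $c_{y_k}$ minima between $t_{y_k}$ and the preceding one.
\end{lemma}
\begin{proof}
Let $t=t_{x_k}$ and let $t'$ be the next height. For a cap $\kappa$ of $x_k$, let $\widehat\kappa$ be the component of $K\setminus\Sigma_{x_k}^-$ that contains $\kappa$. It consists of the cap and two middle arcs. The chain starting on one of these middle arcs stops at a puncture of $S_t$. Let $a_\kappa$ be the component of $K\cap\{h\ge t\}$ that contains this puncture. It suffices to show that the $a_\kappa$ are distinct and stay below $t'$.

Suppose $a_\kappa=a_{\kappa'}$. Join the paths of the two chains along $a_\kappa$, and extend both ends to $\Sigma^+_{x_k}$. By \eqref{Etrack}, this path in $\{h\ge t\}$ crosses each hole of $\Sigma_{x_k}^-$ as often as a certain walk in $K$ from $\widehat\kappa$ to $\widehat\kappa'$. By Lemma~\ref{Lblock}, the walk passes each endpoint of $\widehat\kappa$ an even number of times. So $\kappa=\kappa'$.

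Now suppose $a_\kappa$ meets $S_{t'}$. By Lemma~\ref{Lpeak}, a point of $a_\kappa\cap S_{t'}$ is the last end of a chain at the level $t'$, starting on a mixed arc $\gamma$. Let $j$ be the depth of the upper layer at the end of $\gamma$. Joining the two chains along $a_\kappa$ and extending gives a path in $\{h\ge t\}$ from $\Sigma_{x_k}^+$ to an upper layer of depth at least $j$. The holes of $\Sigma^-_{x_1},\dots,\Sigma^-_{x_k}$ are active at both $t$ and $t'$. So this path crosses each of them as often as a certain walk in $K$ from $\widehat\kappa$ to $\gamma$.

\vspace{4pt}
\noindent\emph{Case (1)}. $j\ge k-1$.

Lemma~\ref{Lblock} applies to the holes at the endpoints of $\widehat\kappa$, so the walk ends in $\widehat\kappa$. But $\gamma$ is disjoint from $\widehat\kappa$.

\vspace{4pt}
\noindent\emph{Case (2)}. $j\le k-2$.

The arc $\gamma$ ends at the box $y_j$. Let $\widehat\gamma$ be the component of $K\setminus(\Sigma^-_{x_1}\cup\dots\cup\Sigma^-_{x_k})$ that contains $\gamma$. Its endpoints lie on the boxes adjacent to $y_j$, which have depth at most $j+1$. Lemma~\ref{Lblock} applies to these two holes, so the walk starts in $\widehat\gamma$. But $\widehat\gamma$ is disjoint from $\widehat\kappa$.

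Both cases are impossible, so $a_\kappa$ stays below $t'$.
\end{proof}

\section{The width of a necklace}\label{Swidth}

To use Section~\ref{Sexact}, we must show that all boxes are tame in a thin position. For this we need a rough lower bound for width that does not assume tameness. It is here that we use the fact that the twist numbers are divisible by $3$.

\begin{lemma}\label{Lhom}
Let $h$ be as in Lemma~\ref{Lspan} and let $t_u<t_{u'}$. If $K$ has $\mu$ minima between these heights, then
\[
\tfrac12\omega(t_u)+\mu\ \ge\sum_{t_u\le t_v\le t_{u'}}c_v .
\]
\end{lemma}
\begin{proof}
Use tildes for preimages in the double cover $\widetilde S^3$ branched along $K$, and take homology with coefficients in $\mathbb{Z}/3$. Let $H=H_1(\widetilde S^3)$.

\begin{claim*}
There are independent subspaces $A_v\subset H$ of dimension $c_v$, with $A_v$ contained in the image of $H_1(\widetilde\Sigma_v)$.
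\end{claim*}

The cube of a half twist lifts to the cube of a Dehn twist, which acts trivially on $H_1(\widetilde\Sigma_v)$. By Mayer--Vietoris, $H$ and the images of the $H_1(\widetilde\Sigma_v)$ do not change if we replace every braid by the trivial braid. Each cap then lies on an unknotted component that bounds a disk missing the rest of the link, and these disks lift to disjoint spheres. In $\Sigma_v$, join a puncture of such a component to a puncture of a bundle, by an arc whose interior misses the disks and the other punctures. Its preimage is a loop that meets the corresponding sphere once and misses the others. These loops prove the claim.

Let $I_t$ and $I^t$ be the images in $H$ of the first homology of the preimages of $\{h\le t\}$ and $\{h\ge t\}$. A hole lifts to one or two disks, so the preimage of a holed layer of $v$ carries $A_v$. Hence $A_v\subset I_t$ for $t\ge t_v$, and $A_v\subset I^t$ for $t\le t_v$.

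Passing a minimum of $K$ adds a $1$-handle to the preimage of $\{h\le t\}$, and passing a maximum adds a $2$-handle. Let $A$ be the sum of the $A_v$ with $t_u<t_v\le t_{u'}$. Then
\[
\mu\ge\dim I_{t_{u'}}-\dim I_{t_u}\ge\dim A-\dim(A\cap I_{t_u}).
\]
By Mayer--Vietoris, $I_t\cap I^t$ lies in the image of $H_1(\widetilde S_t)$. Half of $H_1(\widetilde S_t)$ dies in the preimage of $\{h\le t\}$, so this image has dimension at most the genus of $\widetilde S_t$, which is $\frac12\omega(t)-1$. For $t=t_u$, the space $I_t\cap I^t$ contains $A_u\oplus(A\cap I_{t_u})$. Adding the two estimates gives the lemma.
\end{proof}

Put $E=6n^2s$ and $\varepsilon_v^*=\min\{\varepsilon_v,E\}$. Note that $d_v\le E$ and $r_v+s<E$.

\begin{lemma}\label{Lrough}
If $h$ is as in Lemma~\ref{Lspan}, then $w(h)\ge\frac12\sum_v(N_v+\varepsilon_v^*)^2-32nE^2$.
\end{lemma}
\begin{proof}
For an integer $\ell\ge0$, let $U(\ell)$ be the number of minima just above which $\omega>2\ell$. There are as many minima from $2\ell$ to $2\ell+2$ as there are maxima from $2\ell+2$ to $2\ell$. So \eqref{Emean} gives
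\[
w(h)=2U(0)+4\sum_{\ell\ge1}U(\ell).
\]
Let $b_v=\frac12(N_v+\varepsilon_v^*)$, so that $b_v\le c_v+E$. We claim that
\[
U(\ell)\ge\sum_v\max\{b_v-\ell,0\}\qquad\text{for }\ell\ge2E .
\]
Consider a maximal interval of heights on which $\omega>2\ell$. Let $B$ be the set of boxes with $b_v>\ell$ and $t_v$ in this interval. If $B=\{v\}$, the interval contributes at least $b_v-\ell$ to $U(\ell)$. If $|B|\ge2$, then by Lemma~\ref{Lhom} it contributes at least
\[
\sum_{v\in B}c_v-\ell\ \ge\ \sum_{v\in B}(b_v-\ell)+(|B|-1)\ell-|B|E\ \ge\ \sum_{v\in B}(b_v-\ell).
\]
This proves the claim. For $\ell<2E$ we have $U(\ell)\ge U(2E)$, so the same inequality holds with an error of at most $4nE$. Summing over $\ell$ gives $w(h)\ge2\sum_v b_v^2-32nE^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain} and Corollary~\ref{Cmax}]
Let $R=20n^2$ and $s=8nR^{2n}$. If $v$ is the $p$-th box in the list $x_1,y_1,\dots,x_n,y_n$, put $\lambda_v=R^{2n-p}$. Choose an even number $N>33nE^2$ and let $N_v=\lambda_vN$. These choices determine $w_0$. By Lemma~\ref{Ldist}, we can take so many rows that $\delta_v>4w_0+5$ for all $v$. Let $K$ be the resulting necklace.

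Let $h$ be a thin position of $K$. Then $w(h)\le w_0$, so $h$ has trunk at most $w_0$ and Lemma~\ref{Lspan} applies. By Lemma~\ref{Lrough} and \eqref{Ew0}, $\sum_vN_v(\varepsilon_v^*-r_v)\le33nE^2<N$. Dividing by $N$, we get
\begin{equation}\label{Ekey}
\sum_v\lambda_v(\varepsilon_v^*-r_v)\le0,
\end{equation}
since the left side is an integer.

Suppose some box is not tame, and let $v$ be the first one in the list. Its term in \eqref{Ekey} exceeds $\lambda_vs$. By Lemma~\ref{Lorder}, the earlier terms add up to at least $-4nR^{2n}=-s/2$. Since every $\varepsilon^*_u\ge 0$, the later terms add up to at least $-4n^2s\lambda_v/(R-1)\ge-\lambda_vs/4$. The total is positive, a contradiction. So all boxes are tame.

By Lemma~\ref{Lpeak}, $\varepsilon_v^*=\varepsilon_v\ge r_v$ for all $v$. Now \eqref{Ekey} forces $\omega(t_v)=N_v+r_v$ for all $v$.

We compare $h$ with the standard position on each interval between consecutive heights $t_v$. At the two ends of such an interval, $\omega$ has the standard values. By Lemma~\ref{Ldip}, the interval contains at least the standard number of maxima or at least the standard number of minima. The difference of these numbers is determined by $\omega$ at the ends, so both are at least standard. The same holds below the first height and above the last.

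If $\omega=P$ at the bottom of an interval, its $j$-th maximum contributes at least $P-2j+1$ to \eqref{Emean}. If $\omega=P'$ at the top, its $j$-th minimum from the top contributes at least $P'-2j+1$. In the standard position these are equalities, and they account for all critical points. So $w(K)=w(h)\ge w_0$, and the standard position is thin.

If $b(K')\le n$, then Lemma~\ref{Lreplace} and \eqref{ESS} give
\[
w_0=w(K)\le w(K\#K')\le w_0 .
\]
This proves Theorem~\ref{Tmain}.

We have also shown that $h$ has at least as many maxima as the standard position. Take $K'$ with $b(K')=n$. By Lemma~\ref{Lreplace} and Schubert's formula, the standard position has at least $b(K\#K')=b(K)+n-1$ maxima. This proves Corollary~\ref{Cmax}.
\end{proof}

\section{The trunk of a satellite knot}\label{Strunk}

In this section we prove Theorem~\ref{Ttrunk}. Take $n=3$ and $s=14$, so that the path of boxes is $x_1,y_2,x_3,y_3,x_2,y_1$. Let $N_v=M-r_v$ for $v=x_3,y_3$, and let $N_v=M-2-r_v$ for the other boxes. As $r_v\le504$ and $M\ge2000$, we have $N_v\ge10n^2s$. Let $J$ be a necklace with these parameters and with $\delta_v>4M+5$ for all $v$.

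The standard position of $J$ has trunk $M$. Suppose a height function has smaller trunk. Then its trunk is at most $M-2$, so $\varepsilon_v\le r_v$ for all $v$ and all boxes are tame. Lemma~\ref{Lpeak} gives $\omega(t_{x_3})\ge M$, a contradiction. Thus $\trunk(J)=M$.

\vspace{6pt}
\noindent\textbf{The satellite}:

Put $J$ in standard position. Let $Y$ be a ball neighborhood of the path of boxes and bundles. It contains all of $J$ except a subarc of the long strand, which is unknotted in the complement of $Y$. Let $T$ be a thin tube around the arc $J\cap Y$. Then $V=\overline{S^3\setminus Y}\cup T$ is a solid torus with core $J$.

Take two nearly horizontal circles just outside $Y$:
\begin{itemize}
\item $C_0$ encircles the bundle $f_1$, at a height between the boxes $y_3$ and $y_2$;
\item $C_1$ encircles the bundle $g_1$, at a height between the boxes $x_2$ and $x_3$.
\end{itemize}
The circle $C_0$ bounds a disk $D_0$ outside $Y$, parallel to the part of $\partial Y$ around $x_1$. Likewise $C_1$ bounds a disk $D_1$ parallel to the part of $\partial Y$ around $y_1$. These disks are disjoint, and each meets the long strand once.

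Cut out the middle of the long strand. Extend its upper end monotonically down to $C_0$ and its lower end monotonically up to $C_1$, both in front of the plane of the diagram. We obtain an arc that starts on $C_0$, passes through $D_1$, runs along $T$, passes through $D_0$, and ends on $C_1$. Let $K\subset V$ be the band sum of $C_0$ and $C_1$ along a thin band following this arc.

Tilt the circles so that $K$ has a single maximum along $C_1$ and a single minimum along $C_0$. The other critical points of $K$ come in pairs near those of $J$. At the heights of $x_3$ and $y_3$ the long strand is absent, so the level spheres there meet $K$ in at most $2(M-1)$ points. At all other heights they meet $K$ in at most $2(M-2)$ points. Hence $\trunk(K)\le2M-2$.

\begin{claim*}
The wrapping number of $K$ in $V$ is $2$.
\end{claim*}
\begin{proof}[Proof of the Claim]
A cross-section of $T$ is a meridian disk of $V$ that meets $K$ twice, so the wrapping number is $0$ or $2$.

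The disks $D_0$ and $D_1$ and the band form a ribbon disk bounded by $K$. At each of its two singularities, the two sheets are joined in the ribbon disk by a path that runs once along $T$. So the ribbon disk lifts to an embedded disk in the universal cover of $V$, and every lift of $K$ is unknotted. If $K$ missed a meridian disk, it would lie in a ball that lifts homeomorphically. Then $K$ would be the unknot.

But $K$ has a nontrivial Fox $3$-coloring. Color $C_0$ with $0$ and $C_1$ with $1$, and give the two edges of the band equal colors. Passing under the band then changes no color, and passing through $D_i$ changes the color of the band from $c$ to $2i-c$. The band starts with color $0$, has color $2$ after $D_1$, and has color $-2\equiv1$ after $D_0$. This agrees with the color of $C_1$. So $K$ is knotted, and the wrapping number is $2$.
\end{proof}

This completes the proof of Theorem~\ref{Ttrunk}.

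\end{document}
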